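# Sharp uniform convergence rates for regularized Fourier extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Fourier extension approximates a function on an interval by a trigonometric polynomial with a longer period. Webb, Coppé and Huybrechs proved that the exact least squares extension of a $C^{k,\alpha}$ function has uniform error $\mathcal O(N^{1/2-k-\alpha})$, and asked what holds for the regularized extensions that can be computed in practice. We answer this question for truncated SVD and for Tikhonov regularization. We prove pointwise error bounds that are uniform in the regularization parameter $\varepsilon$ and contain their rates as the case $\varepsilon=0$. We also find the exact order of the Lebesgue constant and of the worst-case uniform error, jointly in $N$ and $\varepsilon$. Truncation reduces the loss of half an order at the endpoints by at most a logarithm. Tikhonov regularization removes it: with $\varepsilon=N^{-2k-2\alpha}$ the uniform error is $\mathcal O(N^{-k-\alpha}\log^{3/2}N)$.

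**Keywords** Fourier extension, regularization, Lebesgue function, discrete prolate spheroidal wave functions

**Mathematics Subject Classification** 42A10, 41A25, 42C15, 34L10, 65T40

## 1. Introduction

The Fourier series of a smooth nonperiodic function on $[-1,1]$ converges slowly and not uniformly. One remedy is to lengthen the period. Fix $T>1$, let $N=2n+1\ge3$, and put
$$\mathcal H_N=\operatorname{span}\{(2T)^{-1/2}e^{i\pi lx/T}\}_{l=-n}^n .$$
The *exact Fourier extension* of $f$ is its best approximation from $\mathcal H_N$ in $L^2(-1,1)$. Its coefficients solve a system $\mathbf G\mathbf c=\mathbf b$ whose matrix, the prolate matrix, has eigenvalues in $(0,1)$. The smallest are exponentially small, so the system has to be regularized. For $0\le\varepsilon\le\frac12$ we consider the two standard choices.

- The *truncated extension* $P_{N,\varepsilon}f$ discards the eigenvalues of $\mathbf G$ below $\varepsilon$.
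- The *Tikhonov extension* $Q_{N,\varepsilon}f$ replaces $\mathbf G$ by $\mathbf G+\varepsilon\mathbf I$. It minimizes $\|f-r\|^2_{L^2(-1,1)}+\varepsilon\|r\|^2_{L^2(-T,T)}$ over $r\in\mathcal H_N$.

Both are the exact extension when $\varepsilon=0$. In that case Webb, Coppé and Huybrechs [17, Thm. 3.2] proved that the error for $f\in C^{k,\alpha}([-1,1])$ is $\mathcal O(N^{-k-\alpha}\log N)$ on compact subsets of $(-1,1)$ and $\mathcal O(N^{1/2-k-\alpha})$ on $[-1,1]$. They left the truncated extension as an open problem [17, Sec. 8.2].

The theory for $\varepsilon>0$ is mostly an $L^2$ theory. Adcock, Huybrechs and Martín-Vaquero [2] showed that truncation limits the $L^2$ accuracy by no more than $\mathcal O(\sqrt\varepsilon)$; see [1] for general frames. Herremans and Huybrechs [9, Sec. 7] estimated a regularized Christoffel function for Fourier extensions, which corresponds to the diagonal of the Tikhonov kernel studied below. For sampled data, Geronimo and Liechty [8] analysed the unregularized extension pointwise, Adcock and Shadrin [3] gave uniform error bounds for regularized polynomial frames, and Wu [18] found exponential rates for the stability constants of a related collocation method. To our knowledge, the orders of the Lebesgue constants of $P_{N,\varepsilon}$ and $Q_{N,\varepsilon}$ have not been determined.

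### 1.1 Summary of new results

Let $b=\min\{N,\log(e/\varepsilon)\}$. We prove that the two Lebesgue constants have the exact orders
$$\Gamma_P=\frac{\sqrt N}{\log(2+N/b)},\qquad \Gamma_Q=\sqrt b\,\log(2+N/b).\tag{1.1}$$
The worst-case uniform errors over the unit ball of $C^{k,\alpha}$ have the exact orders
$$\Gamma_PN^{-k-\alpha}+\sqrt\varepsilon\qquad\text{and}\qquad\Gamma_QN^{-k-\alpha}+\sqrt\varepsilon,$$
see Theorem 3.2. The constants are independent of $N$ and $\varepsilon$. The upper bounds come from Theorem 3.1, which bounds the error at every point of $[-1,1]$.

We use the overall plan of [17], combining a bound on the Lebesgue function with Jackson's theorem. The Christoffel–Darboux formula used there is lost on truncation. Instead, we view $P_{N,\varepsilon}$ as a spectral projection of Slepian's differential operator and integrate its resolvent. The Tikhonov kernel is an average of truncated kernels. It is also a Christoffel–Darboux kernel, and this second description reveals cancellation in the average.

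Section 2 collects known facts. Section 3 states the convergence theorems and deduces them from Sections 4–6. Sections 4 and 5 treat the two Lebesgue functions, and Section 6 treats the error caused by regularization. Section 7 is a discussion. The appendix proves the estimates for the differential equation.

## 2. Notation and known results

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $T$ and on any smoothness indices present, and $X\asymp Y$ if also $Y\lesssim X$. Define
$$\beta=\frac bN\in\Big[\frac1N,1\Big],\qquad d(x)=1-|x|,\qquad h=d+\beta,\qquad w=(N^{-2}+dh)^{-1/4},\qquad \ell(t)=\log\Big(2+\frac1t\Big).$$
Note that $w\le\sqrt N$ and $hw^2\gtrsim1$.

In all proofs, and from Section 4 on, we rescale $x$ by $a=\pi/T$. The interval becomes $I=[-a,a]\subset\mathbb T=\mathbb R/2\pi\mathbb Z$, and $d(x)=1-|x|/a$. We also take $N$ large, since the upper bounds of Section 3 are trivial for bounded $N$.

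Let $D(x)=\sin(Nx/2)/(2\pi\sin(x/2))$. The operator on $L^2(I)$ with kernel $D(x-y)$ has the same nonzero eigenvalues $\lambda_0>\dots>\lambda_{N-1}$ as $\mathbf G$. Its real eigenfunctions $u_j\in\mathcal H_N$, normalized in $L^2(I)$, are the discrete prolate spheroidal wave functions. The functions $U_j=\sqrt{\lambda_j}u_j$ are orthonormal in $L^2(\mathbb T)$. The kernels of $P=P_{N,\varepsilon}$ and $Q=Q_{N,\varepsilon}$ are
$$K(x,y)=K_\varepsilon(x,y)=\sum_{\lambda_j\ge\varepsilon}u_j(x)u_j(y),\qquad R(x,y)=\sum_{j<N}\frac{\lambda_j}{\lambda_j+\varepsilon}u_j(x)u_j(y).$$
Since $D(x-y)=\sum\lambda_ju_j(x)u_j(y)$, for $x\in I$ we have
$$\sum_j\lambda_ju_j(x)^2=\frac N{2\pi},\qquad\sum_j\lambda_j(1-\lambda_j)u_j(x)^2=\int_{\mathbb T\setminus I}D(x-y)^2\,dy\lesssim\frac1{d(x)+1/N}.\tag{2.1}$$

Put $p(x)=\cos x-\cos a$ and $\kappa^2=n(n+1)$, so that $p\asymp d$ on $I$, and let
$$Lu=-(pu')'-\kappa^2pu.$$
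With boundedness as boundary condition, $L$ is self-adjoint in $L^2(I)$ with simple eigenvalues $\mu_0<\mu_1<\cdots$. The $j$th eigenfunction has parity $(-1)^j$ and $j$ simple zeros in $(-a,a)$.

**Theorem 2.1 (Slepian [14]).** *For $j<N$, the function $u_j$ is the eigenfunction of $L$ with eigenvalue $\mu_j$.*

We write $u_j$ for the normalized eigenfunctions with $j\ge N$ too. For $e_l=(2\pi)^{-1/2}e^{ilx}$, direct calculation gives
$$Le_l=-\tfrac12\big(\kappa^2-l(l+1)\big)e_{l+1}-\tfrac12\big(\kappa^2-l(l-1)\big)e_{l-1}+(\kappa^2-l^2)\cos a\;e_l.\tag{2.2}$$
So $L$ acts on $\mathcal H_N\subset L^2(\mathbb T)$ as a symmetric tridiagonal matrix, and $|\mu_j|\le N^2/2$ for $j<N$.

## 3. Pointwise and uniform convergence

Let $k\ge0$ be an integer, let $\alpha\in[0,1]$, and put $\gamma=k+\alpha$. We write $\|f\|_{k,\alpha}$ for the full norm of $C^{k,\alpha}([-1,1])$.

### 3.1 Pointwise convergence

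**Theorem 3.1.** *For all $f\in C^{k,\alpha}([-1,1])$, odd $N\ge3$, $\varepsilon\in[0,\frac12]$ and $x\in[-1,1]$, with $w=w(x)$ and $h=h(x)$,*
$$|f(x)-P_{N,\varepsilon}f(x)|\lesssim\Big[\Big(\log N+\frac{w}{\ell(h)}\Big)N^{-\gamma}+w\sqrt{\frac\varepsilon N}\,\Big]\|f\|_{k,\alpha},$$
$$|f(x)-Q_{N,\varepsilon}f(x)|\lesssim\Big[\big(\log N+w\sqrt h\,\ell(h)\big)N^{-\gamma}+w\sqrt{\frac\varepsilon N}+\varepsilon\Big]\|f\|_{k,\alpha}.$$

For $\varepsilon=0$ the bracket is of order $N^{-\gamma}\big(\log N+\min\{\sqrt N,(1-|x|)^{-1/4}\}\big)$. This gives both rates of [17] and covers the transition between them. For fixed $\varepsilon>0$, the truncated extension has error $\mathcal O(N^{-\gamma}\log N+\sqrt{\varepsilon/N})$ on compact subsets of $(-1,1)$.

### 3.2 Uniform convergence

**Theorem 3.2.** *There is $N_0=N_0(T,k,\alpha)$ such that, for all odd $N\ge N_0$ and all $\varepsilon\in[0,\frac12]$,*
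$$\sup_{\|f\|_{k,\alpha}\le1}\|f-P_{N,\varepsilon}f\|_\infty\asymp\Gamma_PN^{-\gamma}+\sqrt\varepsilon,\qquad\sup_{\|f\|_{k,\alpha}\le1}\|f-Q_{N,\varepsilon}f\|_\infty\asymp\Gamma_QN^{-\gamma}+\sqrt\varepsilon.$$
*The lower bounds hold already for the error at $x=1$. The norms of the two operators on $C([-1,1])$ are $\asymp\Gamma_P$ and $\asymp\Gamma_Q$.*

**Corollary 3.3.**

1. *If $\gamma>0$ and $\varepsilon=N^{-2\gamma}$, then $\|f-Q_{N,\varepsilon}f\|_\infty=\mathcal O(N^{-\gamma}\log^{3/2}N)\|f\|_{k,\alpha}$.*
2. *If $\gamma<\frac12$, then for every sequence $\varepsilon_N\in[0,\frac12]$ there is $f\in C^{0,\gamma}$ for which $P_{N,\varepsilon_N}f(1)$ is unbounded.*

### 3.3 Proofs

*Proof of Theorem 3.1.* The Lebesgue functions $\Lambda(x;P)=\int_I|K(x,y)|\,dy$ and $\Lambda(x;Q)=\int_I|R(x,y)|\,dy$ are bounded in Theorems 4.1(i) and 5.1(i). This settles the case $\gamma=0$.

Let $\gamma>0$ and $\|f\|_{k,\alpha}=1$. Extend $f$ to $\mathbb T$ with $C^{k,\alpha}$ norm $\mathcal O(1)$. Let $r$ be a de la Vallée Poussin mean of the extension whose degree is at most $n/4$ and comparable to $N$. By Jackson's theorem $\|f-r\|_\infty\lesssim N^{-\gamma}$. Since $r$ is a convolution with a kernel of bounded $L^1$ norm, it is bounded in $C^{0,\min(\gamma,1)}(\mathbb T)$. Now
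$$|f-Pf|(x)\le(1+\Lambda(x;P))\|f-r\|_\infty+|r-Pr|(x),$$
and likewise for $Q$. Theorem 6.1(i) bounds the last term. ∎

*Proof of Theorem 3.2.* If $d\le\sqrt\beta$ then $\ell(h)\gtrsim\ell(\beta)$, and otherwise $w\le d^{-1/2}\le N^{1/4}$. Hence $\log N+w/\ell(h)\lesssim\Gamma_P$. Next, $hw^2\le1+N\beta$, $\ell(h)\le\ell(\beta)$, and $\log N=\log b+\log(1/\beta)\lesssim\Gamma_Q$. Hence $\log N+w\sqrt h\,\ell(h)\lesssim\Gamma_Q$. This gives all the upper bounds.

The functions $g$ of Theorems 4.1(ii) and 5.1(ii) give the lower bounds for the operator norms. Taking $f=N^{-\gamma}g$ shows that the worst-case errors at the endpoint are $\gtrsim\Gamma_PN^{-\gamma}$ and $\gtrsim\Gamma_QN^{-\gamma}$. In particular they are $\gtrsim N^{-\gamma}$. By Theorem 6.1(ii) they are also at least $c\sqrt\varepsilon-CN^{-\gamma}$, so they are $\gtrsim\sqrt\varepsilon$. ∎

*Proof of Corollary 3.3.* For part 1, substitute $b\asymp\log N$. For part 2, use $\Gamma_P\gtrsim\sqrt N/\log N$ and the uniform boundedness principle. ∎

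## 4. The Lebesgue function of truncated extensions

Call a smooth real function $g$ on $I$ a *test function* if $g(a)=0$ and $\|g^{(s)}\|_\infty\le C_{s,T}N^s$ for all $s\ge0$.

**Theorem 4.1.** *(i) For all $x\in I$, $\Lambda(x;P)\lesssim\log N+w(x)/\ell(h(x))$.*

*(ii) There is a test function $g$ with $Pg(a)\gtrsim\Gamma_P$.*

### 4.1 Truncation as a spectral projection

For $z\in\mathbb C$ put $\beta_z=(|z|+N)/N^2$, and let $w_z$ be $w$ with $\beta_z$ in place of $\beta$. Write $\dot u=pu'$ and
$$q=p(\kappa^2p+z),\qquad\rho=p(\kappa^2p+|z|+N).$$
Then $Lu=zu$ reads $\ddot u+qu=0$, and $(1+\rho)^{-1/4}\asymp N^{-1/2}w_z$. Let $\phi(x)=\phi(x;z)$ be the solution that is analytic at $a$ with $\phi(a)=1$. Define
$$A=(1+\rho)^{1/4}|\phi|+(1+\rho)^{-1/4}|\dot\phi|,\qquad\eta(x)=\int_x^a\frac{|\operatorname{Im}\sqrt q|}p,\qquad W(z)=2\phi(0)\dot\phi(0).$$
The kernel of $(z-L)^{-1}$ is the Green function
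$$G(z;x,y)=\phi(-x)\phi(y)/W(z),\qquad x<y.$$
The next two lemmas are proved in Appendix A. In both, $B\ge1$ is arbitrary, and the constants in statements involving $B$ may depend on it.

**Lemma 4.2.** *There is a constant $M$ with the following properties. Let $\operatorname{Re}z\ge-BN$ and write $\{x\in I:\rho\ge M\}=[-x_1,x_1]$.*

*(a) On $[-x_1,a]$ we have $A\lesssim e^{\eta}$, and $A\asymp1$ if $z$ is real.*

*(b) $\eta(0)\lesssim1+|\operatorname{Im}z|\,\ell(\beta_z)/N$.*

*(c) $|W(z)|\gtrsim\min\{1,|W(\operatorname{Re}z)|\}\,e^{2\eta(0)}$.*

*Moreover, $\phi(0;z)$ and $\dot\phi(0;z)$ are entire of order at most $\frac12$. Their zeros are simple, and are the $\mu_j$ with $j$ odd and $j$ even respectively.*

**Lemma 4.3.** *There is $c_0=c_0(T)>0$ with the following properties.*

*(a) On $[-c_0N^2,N^2]$ there is a function $\chi$ with $\chi'(z)\asymp\ell(\beta_z)/N$ such that the $\mu_j$ in this interval are the points where $\chi\in\frac\pi2\mathbb Z$. For $-BN\le z\le N^2$, $|W(z)|\asymp|\sin2\chi(z)|$.*

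*(b) If $z=\mu_j\in[-BN,N^2]$, then $u_j^2\lesssim w_z^2/\ell(\beta_z)$ on $I$, and $u_j(a)^2\asymp N/\ell(\beta_z)$.*

*(c) On $[-c_0N^2,c_0N^2]$ there is a function $\Phi$ with $\Phi(0)=0$ and $\Phi'\asymp1/N$ such that, if $z=\mu_j$ lies in this interval, then $j<N$ and*
$$\frac{1-\lambda_j}{\lambda_j}\asymp e^{2\Phi(z)},\qquad\int_{\mathbb T}|p|U_j^2\lesssim\frac1{\ell(\beta_z)}.$$
*If in addition $j$ is even, then $u_j$ has no zero on the imaginary axis.*

By (a), every subinterval of $[-c_0N^2,N^2]$ of length $CN$ contains an eigenvalue, for a suitable $C$. By (a) and (b), for $-BN\le z\le\frac34N^2$,
$$\sum_{z\le\mu_j\le z+N}u_j(x)^2\lesssim w_z(x)^2,\qquad\sum_{z\le\mu_j<z+CN}u_j(a)^2\gtrsim N.\tag{4.1}$$

**Lemma 4.4.** *Let $m=\#\{j:\lambda_j\ge\varepsilon\}$. Then $m\ge1$, and there is $\mu\in(\mu_{m-1},\mu_m)$ with*
$$-BN\le\mu\le\tfrac34N^2,\qquad|W(\mu)|\asymp1,\qquad\beta_\mu\asymp\beta,$$
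*where $B$ depends only on $T$. If $\beta$ is sufficiently small, then $e^{2\Phi(\mu)}\asymp1/\varepsilon$.*

*Proof.* Let $\mu_{j_-}$ and $\mu_{j_+}$ be the first and last eigenvalues in $[-c_0N^2,c_0N^2]$. They lie within $\mathcal O(N)$ of its ends. By Lemma 4.3(c), $\lambda_{j_-}>\frac12$ and $\log(1/\lambda_{j_+})\asymp N$. In particular $m>j_-$. Choose $\mu\in(\mu_{m-1},\mu_m)$ with $|\sin2\chi(\mu)|=1$. Then $\mu\le N^2/2+\mathcal O(N)$.

If $m>j_+$, then $\varepsilon\le\lambda_{j_+}$ and $\mu\asymp N^2$, so $\beta\asymp1\asymp\beta_\mu$. Otherwise Lemma 4.3(c) applies to both $m-1$ and $m$. From $\lambda_m<\varepsilon\le\lambda_{m-1}$ and $\mu_m-\mu_{m-1}\lesssim N$ we get $2\Phi(\mu)=\log(1/\varepsilon)+\mathcal O(1)$. Hence $\mu\ge-BN$ and $1+|\mu|/N\asymp\log(e/\varepsilon)$, which gives $\beta_\mu\asymp\beta$. In both cases $|W(\mu)|\asymp1$ by Lemma 4.3(a). ∎

We keep this $\mu$ and this $B$ until the appendix. Thus $P$ is the spectral projection of $L$ for $(-\infty,\mu)$. The case $\varepsilon=\frac12$ shows that $\lambda_j\ge\frac12$ whenever $\mu_j<-BN$.

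### 4.2 The kernel

Define
$$\tau(x,y)=\Big|\int_x^y\frac{dt}{\sqrt{d(t)h(t)}}\Big|,\qquad\mathcal M(x,y)=w(x)w(y)\min\Big\{N\sqrt{h(x)h(y)},\ \frac1{\tau(x,y)}\Big\}.$$

**Lemma 4.5.** *For all $x,y\in I$, $|K(x,y)|\lesssim\mathcal M(x,y)$.*

*Proof.* On the diagonal, use (2.1) for the terms with $\mu_j<-BN$, and (4.1) on the windows $[\nu N,(\nu+1)N]$ for the others. These windows have $1+|\nu|\lesssim N\beta$, so $w_{\nu N}^2\lesssim w^2(N\beta/(1+|\nu|))^{1/2}$. Summing over $\nu$,
$$K(x,x)\lesssim N+N\beta w(x)^2\lesssim Nh(x)w(x)^2.\tag{4.2}$$
By Cauchy–Schwarz it remains to treat $x<y$ with
$$N\sqrt{h(x)h(y)}\,\tau>C_1,\qquad\tau=\tau(x,y),\tag{4.3}$$
where $C_1$ is a large constant.

Let $z=\mu+i\sigma$. Condition (4.3) has two consequences. First, $x\le x_1$ and $y\ge-x_1$ in the notation of Lemma 4.2. Indeed, $x>x_1$ would give $d(y)\le d(x)\lesssim1/(N^2\beta)\le\beta$. Then $h(x),h(y)\lesssim\beta$ and $\tau\lesssim\sqrt{d(x)/\beta}\lesssim1/(N\beta)$, contrary to (4.3). The case $y<-x_1$ is symmetric.

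Second, $Nh_*\tau\gtrsim1$, where $h_*=\min\{h(x),h(y)\}=\min_{[x,y]}h$. This follows from (4.3) if $h(x)$ and $h(y)$ differ by at most a factor $2$. Otherwise $\tau\ge\int_x^y1/h\gtrsim1$, while $Nh_*\ge1$.

On $[x,y]$ we have $\rho\lesssim N^2dh\,(1+|\sigma|/(N^2h_*))$ and $|\operatorname{Im}\sqrt q|\ge|\sigma|p/(2\sqrt\rho)$. With $s=|\sigma|\tau/N$, the second consequence therefore gives $\eta(x)-\eta(y)\gtrsim s/\sqrt{1+s}$. Also $\eta(-x)=2\eta(0)-\eta(x)$ and $w_z\lesssim w$. Lemma 4.2(a) and (c) now yield
$$|G(\mu+i\sigma;x,y)|\lesssim\frac{w(x)w(y)}N\exp\Big(-\frac{cs}{\sqrt{1+s}}\Big).\tag{4.4}$$

By the spectral theorem, $\frac1{2\pi}\int_{-S}^S(\mu+i\sigma-L)^{-1}d\sigma$ tends strongly to $P-\frac12$ as $S\to\infty$. Test this on pairs of functions with small disjoint supports. Using (4.4) and continuity, we obtain
$$K(x,y)=\frac1{2\pi}\int_{\mathbb R}G(\mu+i\sigma;x,y)\,d\sigma\tag{4.5}$$
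throughout the region (4.3). Integrating (4.4) gives $|K(x,y)|\lesssim w(x)w(y)/\tau$. ∎

*Proof of Theorem 4.1(i).* Write $d,h,w$ for the values at $x$. We show that
$$\int_{d(y)\le4h}\mathcal M(x,y)\,dy\lesssim\log N+w\sqrt h,\qquad\int_{d(y)>4h}\mathcal M(x,y)\,dy\lesssim\frac w{\ell(h)}.\tag{4.6}$$
This suffices because $\sqrt h\lesssim1/\ell(h)$. By symmetry take $x\ge0$. Since $\mathcal M(x,-y)\le\mathcal M(x,y)$ for $y\ge0$, we may also take $y\ge0$. Put $t=d(y)$.

For $t\le4h$ we have $\tau\gtrsim|\sqrt t-\sqrt d|/\sqrt h$, and we distinguish three ranges.

- If $t\le d/2$, then $\tau\gtrsim\sqrt{d/h}$, $w\le(dh)^{-1/4}$ and $w(y)\le t^{-1/2}(d/h)^{1/4}$. The contribution is $\mathcal O(1)$.
- If $d/2\le t\le2d$, then $\mathcal M\lesssim\min\{N^2,|t-d|^{-1}\}$. The contribution is $\mathcal O(\log N)$.
- If $2d\le t\le4h$, then $\tau\gtrsim\sqrt{t/h}$ and $w(y)\le(th)^{-1/4}$. The contribution is $\mathcal O(w\sqrt h)$.

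For $t>4h$ we have $w(y)\le t^{-1/2}$ and $\tau\gtrsim\log(t/h)$. Splitting the integral at $\sqrt h$ gives
$$\int_{4h}^1\frac{dt}{\sqrt t\,\log(t/h)}\lesssim h^{1/4}+\frac1{\log(1/h)}\lesssim\frac1{\ell(h)}.\qquad∎$$

### 4.3 The lower bound

**Lemma 4.6.** *Let $u\in\mathcal H_N$ be real, with $|u|\lesssim\Gamma$ on $[-\frac a2,\frac a2]$ and $\int_{-a/4}^{a/4}u^2\gtrsim\Gamma^2$. Then $\int_Igu\gtrsim\Gamma$ for some test function $g$.*

*Proof.* Videnskii's inequality [5, p. 242] implies $\|u'\|_{L^\infty(J')}\le C_{J,J'}N\|u\|_{L^\infty(J)}$ for $u\in\mathcal H_N$ whenever $J'$ is a compact interval in the interior of the interval $J$. Iterating, $|u^{(s)}|\lesssim N^s\Gamma$ on $[-\frac a3,\frac a3]$. Take $g=\zeta u/\Gamma$, where $\zeta\ge0$ is smooth, supported in that interval, and equal to $1$ on $[-\frac a4,\frac a4]$. ∎

*Proof of Theorem 4.1(ii).* We verify the hypotheses of Lemma 4.6 for $u=K(\cdot,a)$ and $\Gamma=\Gamma_P=\sqrt N/\ell$, where $\ell=\ell(\beta)$. For $|y|\le a/2$ we have $\tau(y,a)\asymp\ell$, and the pair $(y,a)$ satisfies (4.3). Applying $L-\mu$ to (4.5) multiplies the integrand by $i\sigma$. Hence (4.4) gives
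$$|u|\lesssim\Gamma,\qquad|(L-\mu)u|\lesssim N\Gamma\qquad\text{on }[-\tfrac a2,\tfrac a2].\tag{4.7}$$

Next we show that $|u(0)|\gtrsim\Gamma$. Put $E(z)=\dot\phi(0;z)$, so that $G(z;0,a)=1/(2E(z))$. Let $z_0$ be a critical point of $E$ between the two zeros of $E$ adjacent to $\mu$. Then $|z_0-\mu|\lesssim N$. With $t_j=1/(\mu_{2j}-z_0)$, Hadamard's theorem gives
$$\frac{E(z_0)}{E(z_0+i\sigma)}=\prod_j\frac1{1-i\sigma t_j},\qquad\sum_jt_j=0,\qquad V:=\sum_jt_j^2=-\frac{E''(z_0)}{E(z_0)}.$$
The factorization shows that $1/E$ decays rapidly in vertical strips, so we may move the line of integration in (4.5) to $\operatorname{Re}z=z_0$.

As in Schoenberg's theory of Pólya frequency functions [13], the product is the characteristic function of $\sum t_jX_j$, where the $X_j$ are independent standard exponential variables. This sum has a continuous log-concave density with mean $0$ and variance $V$. Any such density is at least $1/(8\sqrt V)$ at the origin [11, Lemma 5.5]. By Fourier inversion,
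$$|u(0)|\ge\tfrac1{16}|E(z_0)E''(z_0)|^{-1/2}.$$
Lemma 4.2(a) and (b), with a larger $B$, give $|E|\lesssim\sqrt N$ on the disc $|z-z_0|\le N/\ell$. Cauchy's estimate gives $|E''(z_0)|\lesssim\ell^2N^{-3/2}$. Thus $|u(0)|\gtrsim\Gamma$.

Finally let $H=\dot u^2+qu^2$, with $z=\mu$ in $q$. On $[0,a/2]$ we have $q\asymp N^2$ and $|q'|\lesssim N^2$, so $H(0)\gtrsim N^2\Gamma^2$. By (4.7),
$$|H'|=|q'u^2-2\dot u\,(L-\mu)u|\lesssim H+H(0).$$
Hence $H\asymp H(0)$ on a fixed interval $[0,c]\subset[0,a/4]$. Integrate the identity $(u\dot u)'=(H-2qu^2)/p-u(L-\mu)u$ over this interval. Both $u\dot u$ and $u(L-\mu)u$ are $\mathcal O(H(0)/N)$ there, so $N^2\int_0^cu^2\gtrsim H(0)\gtrsim N^2\Gamma^2$. ∎

## 5. The Lebesgue function of Tikhonov extensions

**Theorem 5.1.** *(i) For all $x\in I$, $\Lambda(x;Q)\lesssim\log N+w(x)\sqrt{h(x)}\,\ell(h(x))$.*

*(ii) There is a test function $g$ with $Qg(a)\gtrsim\Gamma_Q$.*

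For $\varepsilon=0$ this is Theorem 4.1, so let $\varepsilon>0$. We first record what averaging gives.

**Lemma 5.2.** *For $x,y\in I$,*
$$|R(x,y)|\lesssim\mathcal M(x,y)+w(x)w(y),\qquad N\lesssim R(x,x)\lesssim Nh(x)w(x)^2,\qquad R(a,a)\asymp N^2\beta.$$

*Proof.* Since $\lambda/(\lambda+\varepsilon)=\int_0^\lambda\varepsilon(t+\varepsilon)^{-2}dt$,
$$R(x,y)=\int_0^1K_{\min(t,1/2)}(x,y)\frac{\varepsilon\,dt}{(t+\varepsilon)^2}-\sum_{\lambda_j\ge1/2}u_j(x)u_j(y)\int_{\lambda_j}^1\frac{\varepsilon\,dt}{(t+\varepsilon)^2}.$$
Replacing $\varepsilon$ by $\min(t,\frac12)$ changes $\beta$, and therefore $\mathcal M$, by a factor of at most $1+|\log(t/\varepsilon)|$. By Lemma 4.5 the first term is $\mathcal O(\mathcal M)$.

The integrals in the second term are at most $8\varepsilon\lambda_j(1-\lambda_j)$. Moreover $\varepsilon/(d+1/N)\le\varepsilon b/h\lesssim w^2$. By (2.1) and Cauchy–Schwarz the second term is $\mathcal O(w(x)w(y))$. This proves the upper bounds.

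The bound $R(x,x)\gtrsim N$ follows from (2.1). We also have $R(a,a)\ge\frac12K(a,a)$. Summing the second estimate of (4.1) over disjoint windows in $[0,\mu]$ then gives $R(a,a)\gtrsim N+\max(\mu,0)\asymp N^2\beta$. ∎

The kernel $R$ reproduces $\mathcal H_N$ in the inner product $\langle f,g\rangle_\varepsilon=\int_{\mathbb T}f\bar g\,(\varepsilon+\mathbf 1_I)\,dx$. Let $\Pi_N$ be the orthonormal polynomial of degree $N$ on the unit circle for this weight, and put $\psi(x)=e^{-iNx/2}\Pi_N(e^{ix})$. The weight is even, so $\psi(-x)=\overline{\psi(x)}$. The Christoffel–Darboux formula [15, Thm. 11.4.2], in the form used in [17], is
$$R(x,y)=\frac{\operatorname{Im}(\psi(x)\overline{\psi(y)})}{\sin\frac{x-y}2},\qquad R(x,x)=2\operatorname{Im}(\psi'(x)\overline{\psi(x)}).\tag{5.1}$$
Weights of this kind have been studied by Riemann–Hilbert methods for fixed $\varepsilon$ [7] and for exponentially small $\varepsilon$ [6]. To cover all $\varepsilon$ at once, we recover $|\psi|$ from the diagonal of $R$. The identities we use are of the type found in [10, 16].

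**Lemma 5.3.** *For every $\varepsilon\in(0,\infty)$,*
$$\psi'(x)=\frac{iN}2\psi(x)+\Big[\psi(y)e^{i(y-x)/2}R(x,y)\Big]_{y=-a}^{y=a}.\tag{5.2}$$
*There is $C_2=C_2(T)$ such that, for $0\le x\le a$,*
$$\big|R(x,x)-N|\psi(x)|^2-\sin(a-x)R(x,a)^2\big|\le C_2|\psi(a)|^2|\psi(x)|^2.\tag{5.3}$$
*There is $\beta_0=\beta_0(T)>0$ such that, if $\varepsilon\le\frac12$ and $\beta\le\beta_0$, then*
$$N|\psi(x)|^2\asymp R(x,x)-\sin(a-x)R(x,a)^2,\qquad0\le x\le a.\tag{5.4}$$

*Proof.* Let $F(x)=\Pi_N(e^{ix})$ and $\mathcal V=\operatorname{span}\{e_0,\dots,e_{N-1}\}$. Then $F\perp\mathcal V$ and $F'-iNF\in\mathcal V$. For $g\in\mathcal V$, integration by parts gives
$$\langle F'-iNF,g\rangle_\varepsilon=[F\bar g]_{-a}^a-\langle F,g'\rangle_\varepsilon=[F\bar g]_{-a}^a.$$
The reproducing kernel of $\mathcal V$ is $e^{in(x-y)}R(x,y)$, and (5.2) follows.

Multiply (5.2) by $2\overline{\psi(x)}$, take imaginary parts, and use (5.1). The result is
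$$R(x,x)=N|\psi(x)|^2+\Big[\sin(y-x)R(x,y)^2+\operatorname{Im}\big(\psi(y)^2\overline{\psi(x)}^2\big)\Big]_{y=-a}^{y=a}.$$
For $0\le x\le a$ we have $|R(x,-a)|\lesssim|\psi(x)\psi(a)|$ by (5.1). This proves (5.3).

For (5.4) it suffices to show that $X=|\psi(a)|^2/N$ is less than $1/(2C_2)$. At $x=a$, (5.3) gives $X\le R(a,a)/N^2+C_2X^2$. By Lemma 5.2, $R(a,a)/N^2<1/(4C_2)$ if $\beta_0$ is small. Now fix $N$ and let $\varepsilon$ increase to infinity. Then $R(a,a)$ decreases, so $X$ never takes the value $1/(2C_2)$. Since $X$ is continuous in $\varepsilon$ and tends to $0$, it was below $1/(2C_2)$ at the start. ∎

*Proof of Theorem 5.1(i).* Write $h,w$ for the values at $x$. If $\beta>\beta_0$, then $\sqrt h\,\ell(h)\asymp1$, and Lemma 5.2 with (4.6) gives the claim.

Let $\beta\le\beta_0$. By Lemma 5.2, (4.6) and $w(y)\le d(y)^{-1/2}$, the region $d(y)\le4h$ contributes $\mathcal O(\log N+w\sqrt h)$. By (5.4) and symmetry, $|\psi(y)|^2\lesssim h(y)w(y)^2$ for all $y\in I$. Where $d(y)>4h$ this gives $|\psi(y)|\lesssim1$, and there $|\sin\frac{x-y}2|\gtrsim d(y)$. So (5.1) gives $|R(x,y)|\lesssim w\sqrt h/d(y)$. The integral of this over $d(y)>4h$ is $\mathcal O(w\sqrt h\,\ell(h))$. ∎

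*Proof of Theorem 5.1(ii).* Write $\psi(a)\overline{\psi(y)}/|\psi(a)|=S_1(y)+iS(y)$ with $S_1,S$ real. Then
$$R(a,y)=\frac{|\psi(a)|\,S(y)}{\sin\frac{a-y}2}.$$

Suppose first that $\beta\le\beta_0$. By (5.4) and Lemma 5.2, $|\psi(a)|^2\asymp N\beta$. On $J=\{y\ge0:d(y)\ge\beta\}$ we have $R(y,y)\asymp N$ and, by (5.1), $\sin(a-y)R(y,a)^2\lesssim N|\psi(y)|^2$. Therefore $|\psi|\asymp1$ on $J$ by (5.4), and $(\arg\psi)'\asymp N$ on $J$ by (5.1).

Inserting (5.1) in (5.2) expresses $\psi'$ linearly in $\psi$ and $\bar\psi$. On $J$ the coefficients have $s$th derivatives $\mathcal O(N+N\beta d^{-s-1})=\mathcal O(N^{s+1})$. By induction, $|\psi^{(s)}|\lesssim N^s$ on $J$.

Choose a smooth $\zeta\ge0$ supported in $J$, with $|\zeta^{(s)}|\lesssim\beta^{-s}$, that equals $1$ on $J'=\{y\in J:2\beta\le d(y)\le\frac12\}$. Then $g=\zeta S$ is a test function. The mean of $S^2$ over any subinterval of $J$ of length $C/N$ is $\gtrsim1$ if $C$ is large. After decreasing $\beta_0$ if necessary,
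$$Qg(a)\gtrsim\sqrt{N\beta}\int_{J'}\frac{S(y)^2}{d(y)}\,dy\gtrsim\sqrt{N\beta}\,\ell(\beta)=\Gamma_Q.$$

Now suppose that $\beta>\beta_0$, so that $\Gamma_Q\asymp\sqrt N$. Since $R(a,a)\gtrsim N^2$, (5.3) gives $|\psi(a)|^2\gtrsim N$. For $r\in\mathcal H_N$ we have
$$\int_Ip|r'|^2=\int_I\bar r\,Lr+\kappa^2\int_Ip|r|^2\lesssim N^2\int_I|r|^2.$$
Apply this, with $N+2$ in place of $N$, to $r=e^{ix/2}\psi$. Since $\|\psi\|_{L^2(I)}\le1$, we get $\|\psi'\|_{L^2(-a/4,a/4)}\lesssim N$. For a fixed nonzero smooth $\zeta\ge0$ supported in $[-\frac a4,\frac a4]$, (5.1) gives
$$N\lesssim\int\zeta(y)R(y,y)\,dy=2\int\zeta\,(S_1'S-S'S_1)=2\int S\,(2\zeta S_1'+\zeta'S_1)\lesssim N\|S\|_{L^2(-a/4,a/4)}.$$
Hence $\int_{-a/4}^{a/4}R(a,y)^2dy\gtrsim N$. Also $|R(a,y)|\lesssim\sqrt N$ for $|y|\le a/2$ by Lemma 5.2. Lemma 4.6 completes the proof. ∎

## 6. The regularization error

For $\varepsilon>0$ the operators need not reproduce $\mathcal H_N$, so a bound on the Lebesgue function is not enough. In this section inner products and unmarked norms are those of $L^2(\mathbb T)$.

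**Theorem 6.1.** *Let $\gamma>0$ and $\gamma'=\min(\gamma,1)$.*

*(i) If $r$ is a trigonometric polynomial of degree at most $n/4$ with $\|r\|_{C^{0,\gamma'}(\mathbb T)}\le1$, then on $I$*
$$|r-Pr|\lesssim w\sqrt{\varepsilon/N}+N^{-\gamma},\qquad|r-Qr|\lesssim w\sqrt{\varepsilon/N}+\varepsilon+N^{-\gamma}.$$

*(ii) For $r=1$, both $(r-Pr)(a)$ and $(r-Qr)(a)$ are at least $c\sqrt\varepsilon-CN^{-\gamma}$.*

So for fixed $\varepsilon>0$ neither method converges at the endpoints, even for a constant function. The proof needs to know how $r$ is distributed over the $U_j$. Let $E_z$ be the orthogonal projection onto the span of the $U_j$ with $|\mu_j-z|\le N$.

**Lemma 6.2.** *Let $z$ be real with $|z|\lesssim N\log N$, and let $r$ be as in Theorem 6.1(i). There is a constant $C_3$ such that*
$$\|E_zr\|\lesssim N^{-1/2},\qquad\sum_{|\mu_j-z|\le C_3N}|\langle1,U_j\rangle|\gtrsim\Big(\frac{\log N}N\Big)^{1/2}.$$

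*Proof.* At first we only assume $|z|\le cN^2$, with $c$ small. Let $g=\sum g_le_l$, $|\sigma|\le N$ and $|l|\le n/2$. If the $l$th coefficient of $(L-z-i\sigma)g$ vanishes, then (2.2) gives
$$g_{l+1}+g_{l-1}-2\xi_lg_l=\mathcal O(N^{-1})(|g_{l-1}|+|g_l|),\qquad\xi_l=\cos a-\frac z{\kappa^2-l^2}.\tag{6.1}$$
Here $|\xi_l|\le(1+|\cos a|)/2<1$ and $\xi_{l+1}-\xi_l=\mathcal O(1/N)$. The form $|s|^2+|t|^2-2\xi_l\operatorname{Re}(s\bar t)$ is uniformly positive definite and is invariant under $(s,t)\mapsto(t,2\xi_lt-s)$. Evaluated at $(g_l,g_{l+1})$, it therefore changes by a factor $1+\mathcal O(1/N)$ at each step. So $|g_l|^2+|g_{l+1}|^2$ is constant up to bounded factors along any run of indices on which (6.1) holds.

Apply this to $g=(L-z-iN)^{-1}e_s\in\mathcal H_N$, where $|s|\le n/3$, along $s<l\le n/2$. We get $N\|g\|^2=\operatorname{Im}g_s\lesssim N^{-1/2}\|g\|$. Hence
$$\|E_ze_s\|\le\sqrt2N\|g\|\lesssim N^{-1/2}.\tag{6.2}$$

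Now let $|z|\lesssim N\log N$. Applying (6.1) to the coefficients of $U_j$, where $|\mu_j-z|\le N$, gives
$$|\langle pe_s,U_j\rangle|\lesssim\frac{\log N}N\big(|\langle e_s,U_j\rangle|+|\langle e_{s-1},U_j\rangle|\big).$$
Thus $\|E_z(pe_s)\|\lesssim N^{-3/2}\log N$ for $|s|\le n/4$.

Write $r=r_0+pr_1$, where $r_0\in\operatorname{span}\{1,\sin x\}$ interpolates $r$ at $\pm a$ and $r_1$ is a trigonometric polynomial of degree at most $n/4$. Then $|r_1|\lesssim|p|^{\gamma'-1}$, so $r_1$ is bounded in $L^{1+\gamma'}(\mathbb T)$. By the Hausdorff–Young and Hölder inequalities, its Fourier coefficients have absolute sum $\mathcal O(N^{1/(1+\gamma')})$. Therefore
$$\|E_zr\|\lesssim N^{-1/2}+N^{1/(1+\gamma')-3/2}\log N\lesssim N^{-1/2}.$$

For the second claim take $s=0$ in the definition of $g$. Then $g_{-1}=g_1$, and the equation for the coefficient of $e_0$ forces $|g_0|+|g_1|\gtrsim N^{-2}$. Consequently
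$$\sum_j\frac{|\langle e_0,U_j\rangle|^2}{(\mu_j-z)^2+N^2}=\|g\|^2\gtrsim N^{-3}.$$
By (6.2), the terms with $|\mu_j-z|>C_3N$ contribute $\mathcal O(C_3^{-1}N^{-3}+N^{-4})$. For large $C_3$ we obtain $\sum_{|\mu_j-z|\le C_3N}|\langle1,U_j\rangle|^2\gtrsim1/N$. It now suffices to show that each term of this sum is $\mathcal O(1/(N\log N))$.

Write $U=U_j=\sum v_le_l$. By the first paragraph,
$$|v_0|^2\lesssim N^{-3}\sum_l(\kappa^2-l^2)|v_l|^2=N^{-3}\int_{\mathbb T}(\kappa^2U^2-U'^2).$$
The function $H=pU'^2+(\kappa^2p+\mu_j)U^2$ satisfies $H'=p'(\kappa^2U^2-U'^2)$. Choose a smooth $\zeta:\mathbb T\to[0,1]$ equal to $1$ near $\pm a$ and to $0$ near $0$ and $\pi$. Then
$$\int_{\mathbb T}(\kappa^2U^2-U'^2)\le\kappa^2\int_{\mathbb T}(1-\zeta)U^2-\int_{\mathbb T}(\zeta/p')'H.$$
Integration by parts on $I$ and on its complement gives $\int|p|U'^2\le\int(\kappa^2|p|+|\mu_j|)U^2$. The right-hand side above is therefore $\lesssim N^2\int|p|U^2+|\mu_j|$, which is $\lesssim N^2/\log N$ by Lemma 4.3(c). ∎

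*Proof of Theorem 6.1.* Both $r-Pr$ and $r-Qr-\frac\varepsilon{1+\varepsilon}r$ have the form $\sum_jb_j\langle r,U_j\rangle u_j$, where respectively
$$b_j=\sqrt{\lambda_j}\,\mathbf 1_{\lambda_j<\varepsilon},\qquad b_j=\frac{\varepsilon\sqrt{\lambda_j}(1-\lambda_j)}{(1+\varepsilon)(\lambda_j+\varepsilon)}.$$
With $\Theta_j=(1-\lambda_j)/\lambda_j$, in both cases
$$0\le b_j\le4\min\{\Theta_j^{-1/2},\varepsilon\Theta_j^{1/2}\}\le4\sqrt\varepsilon.\tag{6.3}$$
By (4.2) with $\varepsilon=0$, $\sum_{j<N}u_j^2\lesssim N^2$ on $I$. So by Cauchy–Schwarz, any set of terms with $b_j\le4N^{-\gamma-1}$ contributes $\mathcal O(N^{-\gamma})$. This proves the theorem if $\varepsilon\le N^{-2\gamma-2}$.

Otherwise $|\mu|\lesssim N\log N$ and $e^{2\Phi(\mu)}\asymp1/\varepsilon$ by Lemma 4.4. By (6.3), Lemma 4.3(c) and the monotonicity of $\Theta_j$, we may discard the terms with $|\mu_j|>CN\log N$ for a large $C$. The remaining terms satisfy $b_j\lesssim\sqrt\varepsilon\,e^{-c|\mu_j-\mu|/N}$.

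(i) Group the terms with $\mu_j\ge-BN$ into windows $[\mu+\nu N,\mu+(\nu+1)N)$, $\nu\in\mathbb Z$. On each window $\sum u_j^2\lesssim(1+|\nu|)w^2$ by (4.1). By Cauchy–Schwarz and Lemma 6.2 these terms contribute at most a constant times
$$w\sqrt{\varepsilon/N}\sum_\nu e^{-c|\nu|}(1+|\nu|)^{1/2}\lesssim w\sqrt{\varepsilon/N}.$$
The terms with $\mu_j<-BN$ vanish for $P$. For $Q$ they have $b_j\lesssim\varepsilon e^{-c|\mu_j|/N}$ by (6.3), and $\sum u_j^2\lesssim N$ by (2.1). The same grouping bounds their contribution by $\mathcal O(\varepsilon)$.

(ii) We claim that $\langle1,U_j\rangle u_j(a)\ge0$ for all remaining $j$. Write $U_j=\sum v_le_l$. We may assume $v_0\ne0$, so $j$ is even and $(v_l)$ is real and symmetric. The tridiagonal matrix (2.2) has negative off-diagonal entries, so by the discrete Sturm oscillation theorem $(v_l)$ has exactly $j$ sign changes. Hence $v_0$ has the sign of $(-1)^{j/2}v_n$. Since $u_j$ has no zero on the imaginary axis, $u_j(0)$ has the sign of $v_n$. Since $u_j$ has $j/2$ simple zeros in $(0,a)$, the claim follows.

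We may therefore keep only the terms with $\mu\le\mu_j\le\mu+2C_3N$. For these, $\lambda_j<\varepsilon$ and $\lambda_j\asymp\varepsilon$, so $b_j\asymp\sqrt\varepsilon$. Also $|u_j(a)|\asymp(N/\log N)^{1/2}$ by Lemma 4.3(b). By Lemma 6.2 their sum is $\gtrsim\sqrt\varepsilon$. ∎

## 7. Discussion

### 7.1 Comparison of the two regularizations

The exact extension resembles a Legendre series [17], with a Lebesgue constant of order $\sqrt N$. For fixed $\varepsilon>0$, truncation lowers this only to $\sqrt N/\log N$. The Tikhonov extension instead has the $\log N$ growth of a classical Fourier series, and the parameter enters only through the factor $\sqrt{\log(e/\varepsilon)}$.

The difference lies in how strongly the endpoint value depends on distant data. For $y$ in the middle of the interval, $K(a,y)$ oscillates with amplitude $\sqrt N/\log N$, whereas $R(a,y)$ stays bounded. Both methods have an accuracy limit of exact order $\sqrt\varepsilon$ in the uniform norm. Since $\Gamma_Q\lesssim\Gamma_P$, the worst-case uniform error of the Tikhonov extension is never of larger order than that of the truncated one.

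### 7.2 Open questions

We have proved sharpness at the endpoints, and hence in the uniform norm. We do not claim that Theorem 3.1 is sharp at every $x$, and we have not tracked the dependence of the constants on $T$. The oversampled discrete and multivariate problems raised in [17] are not treated here. It would be useful to know whether the advantage of Tikhonov regularization persists in those settings.

## Appendix A. Estimates for Slepian's differential equation

The method is the Liouville–Green approximation with error control [12, Ch. 6]. Asymptotic formulae related to Lemma 4.3 go back to Slepian [14], and Bonami and Karoui [4] proved uniform estimates for the continuous prolate functions. We need complex $z$ and uniformity across the regimes of $\mu_j$, so we give full proofs. By conjugation we may assume $\operatorname{Im}z\ge0$.

### A.1 The Liouville–Green step

Call $J=[-x_1,x_1]$ *$M$-admissible* if $\rho\ge M$, $|q|\ge\rho/2$ and $|\arg q|\le2\pi/3$ on $J$. We always take $M\ge M_0$, where $M_0=M_0(T)$ is large. The constants in this subsection are independent of $M$. On $J$ put
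$$g=q^{-1/4},\qquad v=\phi/g,\qquad v_1=g\dot\phi-\dot g\phi,\qquad Y_\pm=v\mp iv_1.$$
Then
$$\dot v=\sqrt q\,v_1,\qquad\dot v_1=-\sqrt q\,v-g\ddot g\,v,\qquad\dot Y_\pm=\pm i\sqrt q\,Y_\pm\pm\tfrac i2g\ddot g\,(Y_++Y_-).\tag{A.1}$$
Since $|\dot p|+|\ddot p|\lesssim p$, we have $|\dot q|+|\ddot q|\lesssim\rho$. Hence $|g\dot g|+|g\ddot g|\lesssim\rho^{-1/2}$ and $A\asymp|Y_+|+|Y_-|$. Also $\rho\ge Mp/p(x_1)$ on $J$, so $\int_J\rho^{-1/2}p^{-1}dx\lesssim M^{-1/2}$.

Put $F(x)=e^{\eta(x)-\eta(x_1)}$ and $S=|Y_+(x_1)|+|Y_-(x_1)|$. Duhamel's formula and Gronwall's inequality, applied leftwards from $x_1$, give
$$|Y_\pm(x)|=F(x)^{\pm1}|Y_\pm(x_1)|+\mathcal O(M^{-1/2})F(x)S,\qquad x\in J.\tag{A.2}$$
If $z$ is real, then $q>0$, $F=1$ and $|Y_+|=|Y_-|$ on $J$. In that case
$$v^2+v_1^2\asymp A^2\asymp A(0)^2\quad\text{on }J.\tag{A.3}$$

### A.2 Proof of Lemma 4.2

On $[0,a]$ the function $\phi$ solves
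$$\dot\phi(x)=\int_x^a(\kappa^2p+z)\phi,\qquad\phi(x)=1-\int_x^a\frac{\dot\phi}p.\tag{A.4}$$
Since $p\asymp a-x$, the $s$th term of the Picard series is at most $(C(N^2+|z|))^s/s!^2$. So $\phi(0;z)$ and $\dot\phi(0;z)$ are entire of order at most $\frac12$. Their zeros are the eigenvalues with odd and even eigenfunctions. These zeros are simple by Green's identity
$$\big(\phi\,\partial_z\dot\phi-\dot\phi\,\partial_z\phi\big)(0)=\int_0^a\phi^2.\tag{A.5}$$
As the zeros are real, Hadamard factorization gives $|W(z)|\ge|W(\operatorname{Re}z)|$.

Let $\operatorname{Re}z\ge-BN$ and $J=\{\rho\ge M\}$. On $J$ we have $(\rho/p)^2\ge\kappa^2\rho$, so $\rho/p\ge20(B+1)N$ if $M$ is large. Comparing $z$ with $z+BN$, which lies in the closed right half-plane, gives $|q|\ge\rho/2$ and $\operatorname{Re}q\ge-\rho/20$. So $J$ is $M$-admissible.

Consider next $[x_1,a]$. By (A.4), $|\dot\phi(x)|+|\phi(x)-1|\lesssim\rho(x)\max_{[x,a]}|\phi|$. Hence $|\phi|+|\dot\phi|\asymp1$ where $\rho\le c$, for a small $c$. Where $c\le\rho\le M$, the function $p$ varies by a factor of at most $M/c$. This part therefore has bounded length in the variable $\int dx/p$, and $|q|\le M$ on it. Gronwall's inequality in both directions gives $A\asymp1$ on all of $[x_1,a]$. Also $\eta(x_1)\le\int_{x_1}^a\sqrt\rho/p\lesssim1$, because $\rho\le Mp/p(x_1)$ there.

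Part (a) now follows from (A.2) and (A.3). For (b), on $J$ we have $|\operatorname{Im}\sqrt q|\le|\operatorname{Im}q|/|q|^{1/2}$, and $\int_0^a\rho^{-1/2}\lesssim\ell(\beta_z)/N$.

For (c), the case $F(0)\le10$ follows from $|W(z)|\ge|W(\operatorname{Re}z)|$. Let $F(0)>10$. The differential equation gives
$$\operatorname{Im}(\bar\phi\dot\phi)(x)=\operatorname{Im}z\int_x^a|\phi|^2\ge0.$$
Since $0\le\arg\sqrt q\le\pi/3$, the angle between $\sqrt q\,\phi$ and $-i\dot\phi$ is at most $5\pi/6$. Thus $|\sqrt q\,\phi-i\dot\phi|\ge\frac14(|\sqrt q\,\phi|+|\dot\phi|)$. As $Y_\pm=g(\sqrt q\,\phi\mp i\dot\phi)\pm i\dot g\phi$, it follows that $|Y_+(x_1)|\ge S/10$ if $M_0$ is large.

By (A.2), $|Y_+(0)|\gtrsim F(0)S$ and $|Y_-(0)|\le\frac12|Y_+(0)|$. So $|v(0)|$ and $|v_1(0)|$ are both comparable to $|Y_+(0)|$. Finally $W=2v(v_1+g\dot g\,v)$ at $x=0$, which gives $|W|\gtrsim F(0)^2S^2\gtrsim e^{2\eta(0)}$. ∎

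### A.3 The norm of the regular solution

**Lemma A.1.** *There is $c_0>0$ such that, for real $z\in[-c_0N^2,N^2]$,*
$$\int_0^a\phi^2\asymp\frac{\ell(\beta_z)}NA(0)^2,\qquad\int_0^ap\phi^2\lesssim\frac{A(0)^2}N.$$

*Proof.* We first find an admissible interval with
$$d(x_1)\le\min\{\tfrac12,C\beta_z\},\qquad\int_{x_1}^a\phi^2\lesssim A(0)^2/N.\tag{A.6}$$
Let $B=\sqrt{M_0}$. For $z\ge-BN$ the interval of Lemma 4.2 will do, since $d(x_1)\lesssim1/N$ and $A\asymp1$.

For $z<-BN$ define $x_1$ by $\kappa^2p(x_1)=4|z|$. The resulting interval is $M_0$-admissible. If $c_0$ is small, the bound on $d(x_1)$ holds and $|p'|/\sin a\in[0.9,1.1]$ on $[x_1,a]$. There the function $H=\dot\phi^2+q\phi^2-\frac32\sin a\,\phi\dot\phi$ satisfies $H(a)=0$ and
$$-H'=\Big[(2|p'|-\tfrac32\sin a)\kappa^2p+(\tfrac32\sin a-|p'|)|z|\Big]\phi^2+\tfrac32\sin a\;p\phi'^2\gtrsim|z|\phi^2.$$
By (A.3), $H(x_1)\lesssim\rho(x_1)^{1/2}A(0)^2\lesssim|z|A(0)^2/N$. This proves (A.6).

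Both upper bounds follow from (A.6) and $\phi^2\lesssim\rho^{-1/2}A(0)^2$ on $[0,x_1]$. For the lower bound, (A.1) gives
$$\int_0^{x_1}g^2(v_1^2-v^2)=\int_0^{x_1}\frac pq\,(vv_1)'+\int_0^{x_1}\frac{g\ddot g}q\,v^2.$$
The function $p/q$ is monotone and is $\mathcal O(M^{-1/2}N^{-1})$. Integrate by parts in the first term on the right, and use $\int|g\ddot g|/p\lesssim1$ in the second. Both are $\mathcal O(M^{-1/2}A(0)^2/N)$. Since $\phi=gv$, (A.3) gives
$$\int_0^{x_1}\phi^2\ge\frac{A(0)^2}N\Big(c\int_{d(x_1)}^1\frac{dt}{\sqrt{t(t+\beta_z)}}-CM^{-1/2}\Big),$$
with $c$ and $C$ independent of $M$. Because $d(x_1)\le\frac12$ and $\beta_z\le2$, the integral exceeds an absolute positive constant, so it dominates the last term when $M_0$ is large. By (A.6) it is $\asymp\ell(\beta_z)$. ∎

### A.4 Proof of Lemma 4.3

Let $\chi(z)$ be a continuous argument of $N\phi(0)+i\dot\phi(0)$. We have $N^2\phi(0)^2+\dot\phi(0)^2\asymp NA(0)^2$. By (A.5), $\chi'\asymp A(0)^{-2}\int_0^a\phi^2$, and also $|W|\asymp A(0)^2|\sin2\chi|$. Part (a) now follows from Lemmas A.1 and 4.2(a). So does part (b), because $u_j=\pm\phi/\|\phi\|_{L^2(I)}$ for $z=\mu_j$.

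For (c), take a fixed trigonometric polynomial $r$ with $\int_{\mathbb T}p|r|^2<0$. Its Rayleigh quotient for $L$ in $L^2(\mathbb T)$ is $\gtrsim N^2$, so $\mu_{N-1}\gtrsim N^2$. Hence $|\mu_j|\le c_0N^2$ implies $j<N$ if $c_0$ is small.

Let $u=u_j$ and $z=\mu_j$. We compare the sizes of $u$ at $0$ and at $\pi$ by following the lines $x=x_0+iy$, $y\ge0$, for $x_0\in\{0,\pi\}$. On these lines $p=\pm\cosh y-\cos a$ is real and does not vanish. The function $u$ is even or odd about $x_0$. After multiplication by a unimodular constant, $V(y)=|p|^{1/2}u(x_0+iy)$ is therefore real, with one of $V(0),V'(0)$ zero and the other positive. Since $\kappa^2+\frac14=N^2/4$, the differential equation becomes
$$V''=\big(\Omega^2+\mathcal O(e^{-y})\big)V,\qquad\Omega=\sqrt{N^2/4+z/p}.$$
For small $c_0$ we have $\Omega\asymp N$ and $|\Omega'|\lesssim Ne^{-y}$. It follows that $V,V'>0$ for $y>0$, which proves the assertion about zeros.

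The function $Z_{x_0}=V'+\Omega V$ satisfies $Z_{x_0}'=(\Omega+\mathcal O(e^{-y}))Z_{x_0}$, because $0\le V\le Z_{x_0}/\Omega$. Hence
$$Z_{x_0}(y)\asymp Z_{x_0}(0)\exp\int_0^y\Omega,\qquad Z_{x_0}(0)\asymp N|u(x_0)|+|u'(x_0)|.$$
As $y\to\infty$, the same extreme Fourier mode of $u$ dominates on both lines, so $Z_0(y)/Z_\pi(y)\to1$. Therefore $Z_\pi(0)/Z_0(0)\asymp e^{\Phi(z)}$, where
$$\Phi(z)=\int_0^\infty\Bigg(\sqrt{\frac{N^2}4+\frac z{\cosh y-\cos a}}-\sqrt{\frac{N^2}4-\frac z{\cosh y+\cos a}}\Bigg)dy.$$
We have $\Phi(0)=0$, and differentiating under the integral gives $\Phi'\asymp1/N$.

Finally, $u(\pi-x)$ solves the same differential equation with $(a,z)$ replaced by $(\pi-a,-z)$. After decreasing $c_0$ once more, Lemma A.1 applies on both arcs and gives
$$\int_Iu^2\asymp\frac{\ell(\beta_z)}{N^2}Z_0(0)^2,\qquad\int_{\mathbb T\setminus I}u^2\asymp\frac{\ell(\beta_z)}{N^2}Z_\pi(0)^2,\qquad\int_{\mathbb T}|p|u^2\lesssim\frac1{\ell(\beta_z)}\int_{\mathbb T}u^2.$$
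The ratio of the second integral to the first is $(1-\lambda_j)/\lambda_j$. This proves (c). ∎
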